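\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{The first convolution equivalent power of a distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
{\bf Abstract}. Let $\gamma>0$ and let $N$ be the least integer for which the $N$-th convolution power of a distribution $\mu$ is in the convolution equivalent class $\cS(\gamma)$. Watanabe disproved a conjecture of Embrechts and Goldie by an example with $N=2$. We prove that every $N$ occurs. More precisely, under the condition $\int_0^\infty x^\alpha e^{\gamma x}\mu(dx)<\infty$ with $\alpha>0$, the possible finite values of $N$ are exactly $1,2,\dots,1+\lceil 1/(2\alpha)\rceil$. The analogous statement holds for locally subexponential distributions on the half line. The examples come from a sharp counterexample to spectral synthesis for weighted absolutely convergent Taylor series.}

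\section{Introduction and main results}

Write $\R_+=[0,\infty)$, $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$. The symbols $[x]$ and $\lceil x\rceil$ mean $x$ rounded down and up to an integer. For a distribution $\rho$ on $\R$, put $\bar\rho(x):=\rho((x,\infty))$, and put $\widehat\rho(s):=\int e^{sx}\rho(dx)$ whenever the integral converges absolutely. The $n$-th convolution power of a measure, function or sequence $\rho$ is $\rho^{n*}$, and $\rho^{0*}$ is the unit mass $\delta_0$. The relation $f_1(x)\sim f_2(x)$ means that the ratio tends to $1$ as $x\to\infty$. Monotonicity is understood in the wide sense, and $C$ stands for a positive constant that may change from line to line. Throughout, $\gamma>0$.

\begin{defn} Let $\rho$ be a distribution on $\R$.

(i) We write $\rho\in\cL(\gamma)$ if $\bar\rho$ is positive and $\bar\rho(x+a)\sim e^{-\gamma a}\bar\rho(x)$ for all $a\in\R$.

(ii) We write $\rho\in\cS(\gamma)$, and call $\rho$ {\it convolution equivalent}, if $\rho\in\cL(\gamma)$, $\widehat\rho(\gamma)<\infty$ and $\overline{\rho^{2*}}(x)\sim2\widehat\rho(\gamma)\bar\rho(x)$.

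(iii) We write $\rho\in\cS_{loc}$, and call $\rho$ {\it locally subexponential}, if for all $c>0$ and $a\in\R$ the mass $\rho((x,x+c])$ is eventually positive and
$$\rho((x+a,x+a+c])\sim\rho((x,x+c]),\qquad \rho^{2*}((x,x+c])\sim2\rho((x,x+c]).$$
\end{defn}

\begin{defn} The {\it index} of a distribution $\mu$ on $\R$ is
$$N_\gamma(\mu):=\inf\{n\in\N:\mu^{n*}\in\cS(\gamma)\},$$
with $\inf\emptyset=\infty$. The index $N_{loc}(\mu)$ is defined in the same way with $\cS_{loc}$ in place of $\cS(\gamma)$.
\end{defn}

A distribution on $\R_+$ with a subexponential convolution power is itself subexponential, by Embrechts et al.\ \cite{egv}. Embrechts and Goldie \cite{eg82} conjectured the same for $\cS(\gamma)$, that is, that a finite index $N_\gamma(\mu)$ must equal $1$. This is true for $\mu\in\cL(\gamma)$ by \cite{eg82,pa07}, and for infinitely divisible $\mu$ by \cite{wa08}. Watanabe \cite{wa19} settled the conjecture as follows.

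\vspace{1ex}
{\bf Theorem A} {\it There is a distribution $\mu$ on $\R_+$ with $N_\gamma(\mu)=2$.}

\vspace{1ex}
{\bf Theorem B} {\it If $N_\gamma(\mu)<\infty$ and $\widehat\mu(\gamma+iz)$ has no zero $z\in\R$, then $N_\gamma(\mu)=1$.}
\vspace{1ex}

Counterexamples to the companion conjecture of \cite{eg80} on $\cL(\gamma)$ and $\cL(0)$ are given by Shimura and Watanabe \cite{shw} and Xu et al.\ \cite{xfw,xwcy}. In these, too, the second power already lies in the class. Further positive results are in Wang et al.\ \cite{wcx} and Watanabe \cite{wa2h}. As far as we know, no distribution with $2<N_\gamma(\mu)<\infty$ has been found, and no bound on the index is known when $\widehat\mu(\gamma+iz)$ has zeros and $\mu$ is otherwise arbitrary. We determine the possible values of the index under the moment condition
\begin{equation}\label{mom}
\int_0^\infty x^\alpha e^{\gamma x}\mu(dx)<\infty ,
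\end{equation}
for every $\alpha>0$. The first theorem extends Theorem A to all indices.

\begin{thm}\label{t1}
Let $N\ge2$ be an integer and let $\alpha>0$ satisfy $2\alpha(N-2)<1$. There is an absolutely continuous distribution $\mu$ on $\R_+$ satisfying \eqref{mom} such that
$$\mu^{n*}\notin\cL(\gamma)\ \text{ for }1\le n<N,\qquad \mu^{n*}\in\cS(\gamma)\ \text{ for }n\ge N.$$
\end{thm}

The second theorem shows that the restriction on $\alpha$ cannot be relaxed. It makes no assumption on the zeros of $\widehat\mu(\gamma+iz)$.

\begin{thm}\label{t2}
Let $\mu$ be a distribution on $\R$ with $N_\gamma(\mu)<\infty$.

(i) $\mu^{n*}\in\cS(\gamma)$ if and only if $n\ge N_\gamma(\mu)$.

(ii) If \eqref{mom} holds with $\alpha>0$, then $N_\gamma(\mu)\le1+\lceil1/(2\alpha)\rceil$.

(iii) If $e^{\gamma x}\bar\mu(x)$ has a decreasing integrable majorant on $\R_+$, then $N_\gamma(\mu)\le2$.
\end{thm}

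\begin{cor}\label{c1} Let $\alpha>0$.

(i) The finite values of $N_\gamma(\mu)$, as $\mu$ runs through the distributions on $\R$ (or on $\R_+$) satisfying \eqref{mom}, are exactly $1,2,\dots,1+\lceil1/(2\alpha)\rceil$.

(ii) The same integers are the finite values of $N_{loc}(\mu)$, as $\mu$ runs through the distributions on $\R_+$ with $\int x^\alpha\mu(dx)<\infty$.
\end{cor}

Thus the implication ``$\mu^{n*}\in\cS(\gamma)$ for some $n$ $\Rightarrow$ $\mu^{2*}\in\cS(\gamma)$'' is valid under \eqref{mom} if and only if $\alpha\ge1/2$. Theorem \ref{t2} (iii) shows that an example with index greater than $2$ must have an irregular tail. A subexponential density that is not almost decreasing was constructed by Jiang et al.\ \cite{jwc}; we need the more flexible construction of Lemma \ref{maj} below.

Our last theorem is the main ingredient of Theorem \ref{t1}. Put $\e(\theta):=\exp(2\pi i\theta)$ for $\theta\in\R/\Z$. For $\alpha\ge0$, let $\ell^1_\alpha$ be the convolution algebra of sequences $u$ on $\Z_+$, extended by zero to $\Z$, with
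$$\|u\|_\alpha:=\sum_{x\ge0}(1+x)^\alpha|u(x)|<\infty .$$
For such $u$, and for a finite complex measure $\tau$ on $\R/\Z$, put
$$\wt u(\theta):=\sum_{x\ge0}u(x)\e(x\theta),\qquad \cF\tau(x):=\int\e(-x\theta)\tau(d\theta)\quad(x\in\Z).$$
Then $u*\cF\tau=\cF(\wt u\tau)$. For an integer $r\ge2$, let $b:=16r$, $\Omega:=\{4,8,\dots,4r\}$ and
$$E=E_r:=\Big\{\sum_{\ell\ge1}\omega_\ell b^{-\ell}:\omega_\ell\in\Omega\Big\}\subset(0,4/15].$$

\begin{thm}\label{t3}
Let $k\in\Z_+$ and $\alpha>0$ satisfy $2k\alpha<1$. There are $r\ge2$, a real sequence $f\in\ell^1_\alpha$ and finite signed measures $\tau_n$ on $E_r$ such that $\cF\tau_n$ converges uniformly on $\Z$ to a sequence $T$ with
$$(f^{k*}*T)(0)>0,\qquad f^{(k+1)*}*T=0 .$$
\end{thm}

\begin{rem}
Malliavin's disproof of spectral synthesis \cite{ma} yields an absolutely convergent Fourier series whose powers generate distinct closed ideals; see \cite{ri}. In the other direction, the Beurling--Pollard theorem \cite{po} gives synthesis under a H\"older condition of order $1/2$. For the sharpness of that H\"older exponent, see Kahane \cite{ka67,ka70}. Theorem \ref{t3} reaches the Beurling--Pollard threshold $1/(2k)$ for each power $k\ge1$, with one-sided series and with a weighted $\ell^1$ norm, which is more restrictive than a H\"older condition. We have not found this statement in the literature.

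The idea of hiding an oscillation of the tail at a zero of $\widehat\mu(\gamma+iz)$ is Watanabe's. Our proof of Theorem \ref{t2} uses the limit functions of Teugels \cite{te} and Watanabe \cite{wa19}. It replaces Wiener's theorem by the Beurling--Pollard argument in (ii), and by a form of Beurling's synthesis theorem \cite{be} in (iii).
\end{rem}

Sect.\ 2 collects the known results that we use. Theorem \ref{t1} is deduced from Theorem \ref{t3} in Sect.\ 3. Theorem \ref{t2} and Corollary \ref{c1} are proved in Sect.\ 4. Sect.\ 5, which depends only on Sect.\ 2, contains the proof of Theorem \ref{t3}.

\section{Preliminaries}

\begin{lem}\label{known}
(i) (Lemma 2.4 of \cite{pa04}) If $\rho\in\cS(\gamma)$ and $\eta$ is a distribution with $\bar\eta(x)\sim c\bar\rho(x)$ for some $c>0$, then $\eta\in\cS(\gamma)$.

(ii) (Theorem 2.1 of \cite{wy}) A distribution $\rho$ on $\R_+$ with $\widehat\rho(\gamma)<\infty$ is in $\cS(\gamma)$ if and only if $e^{\gamma x}\rho(dx)/\widehat\rho(\gamma)$ is in $\cS_{loc}$.
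\end{lem}

\begin{lem}\label{wiener} (Theorem 9.3 of \cite{ru})
If $H\in L^\infty(\R)$, $g\in L^1(\R)$ and $H*g=0$, then the distributional Fourier transform of $H$ is supported in the zero set of the Fourier transform of $g$.
\end{lem}

\begin{lem}\label{polya} (P\'olya; Theorem 56 of \cite{hlp})
If a real polynomial $P$ is positive on $\R_+$, then for all large $l$ the coefficients of $(1+s)^lP(s)$ of degrees $0,\dots,l+\deg P$ are positive.
\end{lem}

A nonempty closed set $K\subset\R/\Z$ is a {\it Carleson set} if $\log\operatorname{dist}(\theta,K)$ is integrable. The $\ep$-neighbourhood of $E$ has measure $O(\ep^{1-\log r/\log b})$. Hence every nonempty closed subset of a finite union of translates of $E$ and $-E$ is a Carleson set. A set $K$ is {\it symmetric} if $K=-K$.

\begin{lem}\label{interp}
Let $\beta>0$ and let $K_0$ be a symmetric Carleson set.

(i) If $K_1$ is a symmetric Carleson set disjoint from $K_0$, there is a real $u\in\ell^1_\beta$ with $\wt u=0$ on $K_0$ and $\wt u=1$ on $K_1$.

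(ii) If $0\notin K_0$, there is a real $\Phi\in\ell^1_\beta$ such that $\wt\Phi=0$ on $K_0$, $\sum_x\Phi(x)=1$, and $\sum_x\Phi(x)s^x>0$ for $0\le s\le1$.
\end{lem}

{\it Proof } We use Carleson's theorem \cite{ca} in the form due to Taylor and Williams \cite{tw} and Novinger \cite{no}. For every Carleson set $K$ there is a function, analytic in the open unit disc and $C^\infty$ on the closed disc, whose zero set in the closed disc is exactly $\e(K)$. Let $\varphi_j\in\ell^1_\beta$ be the Taylor coefficients of such a function for $K_j$. The maximal ideals of $\ell^1_\beta$ correspond to the points of the closed disc, so $g_0*\varphi_0+g_1*\varphi_1=\delta_0$ for some $g_0,g_1\in\ell^1_\beta$. By symmetry, $u:=\re(g_0*\varphi_0)$ satisfies (i). For (ii), take a positive multiple of $\varphi_0*\overline{\varphi_0}$, where the bar denotes complex conjugation. \qed

\begin{lem}\label{chaos}
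For $q\ge2$ there is $C_q\ge1$ with the following property. If $\zeta_{l,j}$ are finitely many independent centered complex random variables with $|\zeta_{l,j}|\le1$, then for all constants $a(j_1,\dots,j_m)$
$$\Big\|\sum a(j_1,\dots,j_m)\zeta_{1,j_1}\cdots\zeta_{m,j_m}\Big\|_{L^q}\le C_q^m\Big(\sum|a(j_1,\dots,j_m)|^2\Big)^{1/2}.$$
\end{lem}

{\it Proof } Write the sum as $\sum_j\zeta_{m,j}A_j$. Conditioning on the $A_j$ and using the Marcinkiewicz--Zygmund inequality, we bound its norm by $C_q\|(\sum_j|A_j|^2)^{1/2}\|_{L^q}$. By Minkowski's inequality this is at most $C_q(\sum_j\|A_j\|_{L^q}^2)^{1/2}$. Now use induction on $m$. \qed

\section{Proof of Theorem 1.1}

We first show that any sequence with a moment of positive order lies below a subexponential sequence.

\begin{lem}\label{maj}
Let $0<\alpha<\beta$ and $v\in\ell^1_\beta$. There are $\delta>0$ and $w\in\ell^1_\alpha$, positive on $\Z_+$, such that $v(x)=o(w(x))$, $w(x+1)\sim w(x)$, and
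\begin{equation}\label{mid}
\sum_{y=A}^{x-A}w(y)w(x-y)\le C(1+A)^{-\delta}w(x)\qquad(A,x\in\Z_+).
\end{equation}
\end{lem}

{\it Proof } Take $\delta\in(0,1)$ with $\alpha+3\delta\le\beta$. Put $a(y):=(1+y)^\delta$, $v_1(y):=a(y)^2|v(y)|+1_{\{0\}}(y)$ and
$$u(x):=\ep\sum_{y\ge0}v_1(y)\Big(1+\frac{|x-y|}{a(y)}\Big)^{-\alpha-2}\qquad(x\in\Z_+).$$
Since $1+x\le(1+y)(1+|x-y|/a(y))$, we have
$$\|u\|_\alpha\le3\ep\sum_yv_1(y)(1+y)^{\alpha+\delta}<\infty.$$
Fix $\ep$ so that $\|u\|_\alpha=1/2$. Clearly $u\ge\ep v_1$ and $u(x)\ge\ep(1+x)^{-\alpha-2}$. From $a(y)+|x-y|\ge a(x)$ we get $|u(x)-u(x-1)|\le Cu(x)/a(x)$ for $x\ge1$. Hence $u_1(x):=xu(x)$ satisfies
$$|u_1(x)-u_1(x-1)|\le C(1+x)^{1-\delta}u(x)\qquad(x\ge0).$$

Let $W:=\sum_{m\ge1}m^{-2}u^{m*}\in\ell^1_\alpha$. Then $W*W\le CW$, because $\sum_{0<j<m}j^{-2}(m-j)^{-2}\le Cm^{-2}$. The identity $xu^{m*}(x)=m(u_1*u^{(m-1)*})(x)$ and the bound $u^{m*}\le2^{-m}$ give
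\begin{align*}
|xW(x)-(x-1)W(x-1)|&\le C(1+x)^{1-\delta}\sum_{m\ge1}m^{-1}u^{m*}(x)\\
&\le C(1+x)^{1-\delta}\big(x^{\delta/2}W(x)+2^{1-x^{\delta/2}}\big).
\end{align*}
This is $o(xW(x))$, since $W(x)\ge\ep(1+x)^{-\alpha-2}$. Thus $W(x+1)\sim W(x)$.

Put $w:=W/a$. Then $|v|\le w/(\ep a)$, so $v=o(w)$. Finally, \eqref{mid} follows from $W*W\le CW$ and the inequality $(1+y)(1+x-y)\ge(1+A)(1+x)/2$ for $A\le y\le x-A$. \qed

\begin{lem}\label{conv}
Let $w$ be as in Lemma \ref{maj}.

(i) Let $g_1,g_2$ be sequences on $\Z_+$ with $g_j(x)=w(x)(U_j(x)+o(1))$, where $U_1,U_2$ are bounded on $\Z$. Then
$$(g_1*g_2)(x)=w(x)\big((g_1*U_2)(x)+(g_2*U_1)(x)+o(1)\big).$$

(ii) If $g$ is a sequence on $\Z_+$ with $g=o(w)$, then $(g*(wU))(x)/w(x)-(g*U)(x)\to0$ as $x\to\infty$, uniformly over all $U$ with $|U|\le1$.
\end{lem}

{\it Proof } Split $\sum_yg_1(y)g_2(x-y)/w(x)$ into the ranges $y<A$, $A\le y\le x-A$ and $y>x-A$. For fixed $A$, the outer ranges contribute
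$$\sum_{y<A}\big(g_1(y)U_2(x-y)+g_2(y)U_1(x-y)\big)+o(1).$$
The middle range contributes $O((1+A)^{-\delta})$ by \eqref{mid}. Letting $A\to\infty$ proves (i). For $g_1=g$, $U_1=0$, $g_2=wU$ and $U_2=U$, all these estimates are uniform in $U$. This proves (ii). \qed

\medskip

We now fix the data of the construction. Let $k:=N-2$ and choose $\beta>\alpha$ with $2k\beta<1$. Take $E$, $f\in\ell^1_\beta$ and $T$ from Theorem \ref{t3}, and rescale so that $|T|\le1$. Since $T$ is a uniform limit of transforms of measures on $E$,
\begin{equation}\label{loc}
g*T=0\quad\text{whenever } g\in\ell^1_0\text{ and }\wt g=0\text{ on }E .
\end{equation}

Let $K:=E\cup(-E)$ and $\theta_j:=2b^{-j}$ for $j\in\N$. The set $E+\theta_j$ lies in $(0,1/2)$, and the $j$-th digit in base $b$ of each of its points is $2$ modulo $4$. So it is disjoint from $K$. By Lemma \ref{interp} there are real $\Phi_j\in\ell^1_\beta$ with $\wt\Phi_j=0$ on $K$ and $\wt\Phi_j=1$ on $\pm(E+\theta_j)$. Let $\Phi$ be given by Lemma \ref{interp} (ii) for $K$. Apply Lemma \ref{maj} to
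$$v:=|f|+|\Phi|+\sum_{j\ge1}2^{-j}|\Phi_j|/\|\Phi_j\|_\beta .$$
For the resulting $w$, each of $f$, $\Phi$ and $\Phi_j$ is $o(w)$.

\begin{lem}\label{base}
There is a sequence $p_0$, positive on $\Z_+$, with $p_0(x)\sim w(x)$ and $\wt p_0=0$ on $E$.
\end{lem}

{\it Proof } Let $g:=\Phi*w$. Then $g(x)\sim w(x)$ by Lemma \ref{conv}, so $g(x)>0$ for all $x\ge x_*$, say. The series $\sum_xg(x)s^x$ is positive for $0\le s\le1$ and diverges to $+\infty$ for $s>1$. Let $P_m(s):=\sum_{x\le m}g(x)s^x$. The sets $\{s\ge0:P_m(s)>0\}$, $m\ge x_*$, are open in $\R_+$, increase with $m$ and cover $\R_+$. The first of them contains a half line. By compactness, some $P_m$ with $m\ge x_*$ is positive on $\R_+$. By Lemma \ref{polya}, for large $l$ all the coefficients of $2^{-l}(1+s)^l\sum_xg(x)s^x$ are positive. Let $p_0$ be the sequence of these coefficients. \qed

\medskip

The next lemma places copies of $\re T$ in the tail without changing the transform on $E$.

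\begin{lem}\label{osc}
There are a real sequence $h$ on $\Z_+$, a sequence $U:\Z\to[-1,1]$ and integers $x_j\to\infty$ such that $h(x)=w(x)(U(x)+o(1))$, $\wt h=0$ on $E$, and the following hold for every real $g\in\ell^1_0$.

(i) $(g*U)(x_j+y)\to\re(g*T)(y)$ as $j\to\infty$, for every $y\in\Z$.

(ii) If $g*T=0$, then $(g*U)(x)\to0$ as $x\to\infty$.
\end{lem}

{\it Proof } Put $V_j(x):=\re(\e(-\theta_jx)T(x))$. This is the real part of a uniform limit of transforms of measures on $E+\theta_j$, so $\Phi_j*V_j=V_j$. Let $\psi_j(x):=\max(0,1-|x|/l_j)$, with integers $l_j\ge j$ to be chosen. For real $g\in\ell^1_0$ and all $x\in\Z$,
\begin{align}
|(g*(\psi_jV_j))(x)-\psi_j(x)(g*V_j)(x)|&\le\sum_y|g(y)|\min(1,y/l_j),\label{w1}\\
|(g*V_j)(x)-\re\big(\e(-\theta_jx)(g*T)(x)\big)|&\le\sum_y|g(y)|\,|\e(\theta_jy)-1|.\label{w2}
\end{align}
Choose $l_j$ so that the right side of \eqref{w1} is at most $2^{-j}$ for $g=\Phi_j$. Put
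$$U_j(x):=(\psi_jV_j)(x-x_j),\qquad h_j:=\Phi_j*(wU_j).$$
Then $|\Phi_j*U_j-U_j|\le2^{-j}$. Starting from $x_0=l_0=0$, choose $x_j$ successively so that $x_j-l_j\ge x_{j-1}+l_{j-1}+j$ and
$$|h_j(x)/w(x)-(\Phi_j*U_j)(x)|\le2^{-j}\qquad(x\ge x_j-l_j).$$
This is possible by Lemma \ref{conv} (ii). Both $h_j$ and $U_j$ vanish for $x<x_j-l_j$, so $|h_j-wU_j|\le2^{1-j}w$ everywhere. Moreover $h_j-wU_j=o(w)$ for each fixed $j$, as $U_j$ has finite support and $\Phi_j=o(w)$.

Let $U:=\sum_jU_j$ and $h:=\sum_jh_j$. The $U_j$ have disjoint supports, so $|U|\le1$ and the series for $h$ converges in $\ell^1_0$. Hence $\wt h=0$ on $E$. By dominated convergence, $h-wU=o(w)$.

For $x_j-l_j\le x<x_{j+1}-l_{j+1}$ we have $|(g*U)(x)-(g*U_j)(x)|\le\sum_{y\ge j}|g(y)|$. By \eqref{w1} and \eqref{w2},
$$\sup_y\big|(g*U_j)(x_j+y)-\psi_j(y)\re\big(\e(-\theta_jy)(g*T)(y)\big)\big|\to0\qquad(j\to\infty).$$
Assertions (i) and (ii) follow. \qed

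\medskip

{\it Proof of Theorem 1.1 } Since $p_0\ge w/C$ and $|f|+|h|\le Cw$, we can fix $\eta>0$ so small that
$$p:=p_0+\eta(f+h)$$
is positive on $\Z_+$. Let $P:=\sum_xp(x)$. We have $p=w(1+\eta U+o(1))$. Induction with Lemma \ref{conv} (i) gives
\begin{equation}\label{pn}
p^{n*}(x)=nw(x)\big(P^{n-1}+\eta(p^{(n-1)*}*U)(x)+o(1)\big)\qquad(n\in\N).
\end{equation}
Also $\wt p=\eta\wt f$ on $E$, so by \eqref{loc}
\begin{equation}\label{pT}
p^{(n-1)*}*T=\eta^{n-1}f^{(n-1)*}*T .
\end{equation}

Define $\mu(dx):=c_0e^{-\gamma x}p([x])\,dx$ on $\R_+$, where $c_0$ is the normalizing constant. Then \eqref{mom} holds and $\widehat\mu(\gamma)=c_0P$. Let $B_n$ be the $n$-th convolution power of $1_{[0,1)}$, so that $\sum_{y\in\Z}B_n(x-y)=1$. We have
\begin{equation}\label{tail}
e^{\gamma x}\overline{\mu^{n*}}(x)=c_0^n\int_0^\infty e^{-\gamma u}\sum_yp^{n*}(y)B_n(x+u-y)\,du .
\end{equation}
For $x,u\ge0$ the inner sum is at most $Ce^{\gamma u/2}w([x])$, because $w(x+1)\sim w(x)$. This justifies the passages to the limit below.

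Let $n\ge N=k+2$. The right side of \eqref{pT} vanishes, so $p^{n*}(x)\sim nP^{n-1}w(x)$ by \eqref{pn} and Lemma \ref{osc} (ii). Hence
$$\overline{\mu^{n*}}(x)\sim n\gamma^{-1}c_0^nP^{n-1}e^{-\gamma x}w([x]).$$
This shows that $\mu^{n*}\in\cL(\gamma)$. Comparing the formulas for $n$ and $2n$, we get $\overline{\mu^{2n*}}(x)\sim2\widehat\mu(\gamma)^n\overline{\mu^{n*}}(x)$. Thus $\mu^{n*}\in\cS(\gamma)$.

Now let $1\le n\le k+1$ and put $V:=\re(f^{(n-1)*}*T)$. Then $V\ne0$, since $(f^{(k-n+1)*}*V)(0)>0$. Also $\Phi*V=0$ by \eqref{loc}, while $\sum_x\Phi(x)=1$. So $V$ is not constant. Put
$$m(y):=P^{n-1}+\eta^nV(y),\qquad S(u):=\sum_{y\in\Z}m(y)B_n(u-y).$$
By \eqref{pn}, \eqref{pT}, \eqref{tail} and Lemma \ref{osc} (i),
$$\lim_{j\to\infty}\frac{e^{\gamma(x_j+x)}\overline{\mu^{n*}}(x_j+x)}{w(x_j)}=nc_0^ne^{\gamma x}\int_x^\infty e^{-\gamma u}S(u)\,du\qquad(x\in\R).$$
If $\mu^{n*}\in\cL(\gamma)$, this limit does not depend on $x$, so $S$ is constant almost everywhere. The $n$-th distributional derivative of $B_n$ is $(\delta_0-\delta_1)^{n*}$, so the $n$-th differences of $m$ vanish. Then $m$ is a bounded polynomial sequence and hence constant, a contradiction. Therefore $\mu^{n*}\notin\cL(\gamma)$. \qed

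\section{Proofs of Theorem 1.2 and its corollary}

In this section, $n:=N_\gamma(\mu)<\infty$ and $\rho:=\mu^{n*}$. Since $\widehat\mu(\gamma)^n=\widehat\rho(\gamma)<\infty$, the measure $\nu(dx):=e^{\gamma x}\mu(dx)$ is finite.

\begin{lem}\label{lim}
Every sequence tending to $\infty$ has a subsequence $\{\lambda_j\}$ for which there is a bounded Borel function $M$ such that, for all $m\in\N$ and $x\in\R$,
\begin{equation}\label{Mm}
\lim_{j\to\infty}\frac{e^{\gamma x}\overline{\mu^{m*}}(\lambda_j+x)}{\bar\rho(\lambda_j)}=m\,(M*\nu^{(m-1)*})(x).
\end{equation}
\end{lem}

{\it Proof } We have $\bar\mu\le C\bar\rho$ on $\R$, because $\bar\rho\ge\mu(\R_+)^{n-1}\bar\mu$ and $\mu(\R_+)>0$. As $\rho\in\cL(\gamma)$, Helly's selection theorem gives $\{\lambda_j\}$ and a bounded $M$ satisfying \eqref{Mm} for $m=1$.

Let $Y_1,Y_2$ be independent with laws $\eta_1,\eta_2$, and put
$$J_A(\eta_1,\eta_2;x):=\mathbb P(Y_1>A,\ Y_2>A,\ Y_1+Y_2>x).$$
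For $x>2A$,
\begin{equation}\label{dec}
\begin{split}
\overline{\eta_1*\eta_2}(x)={}&\int_{(-\infty,A]}\bar\eta_1(x-u)\eta_2(du)+\int_{(-\infty,A]}\bar\eta_2(x-u)\eta_1(du)\\
&+J_A(\eta_1,\eta_2;x).
\end{split}
\end{equation}
Taking $\eta_1=\eta_2=\rho$ and using dominated convergence, we see that
$$\lim_{x\to\infty}\frac{J_A(\rho,\rho;x)}{\bar\rho(x)}=2\int_{(A,\infty)}e^{\gamma u}\rho(du),$$
which tends to $0$ as $A\to\infty$. Suppose that $\bar\eta_1,\bar\eta_2\le C\bar\rho$. Conditioning on one variable at a time gives
$$J_A(\eta_1,\eta_2;x)\le C^2J_A(\rho,\rho;x),\qquad \overline{\eta_1*\eta_2}\le C^2\overline{\rho^{2*}} .$$
In particular, each $\overline{\mu^{m*}}$ is bounded by a multiple of $\bar\rho$.

Assume \eqref{Mm} for $m$ and apply \eqref{dec} at $\lambda_j+x$ with $\eta_1=\mu^{m*}$ and $\eta_2=\mu$. Let $j\to\infty$, using dominated convergence, and then let $A\to\infty$. The limit for $m+1$ is found to be $m(M*\nu^{(m-1)*})*\nu+M*\nu^{m*}=(m+1)M*\nu^{m*}$. \qed

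\medskip

We call $H:=M-n^{-1}\widehat\mu(\gamma)^{1-n}$ an {\it oscillation} of $\mu$ if $M$ arises as in Lemma \ref{lim}. The left side of \eqref{Mm} equals $1$ for $m=n$. So every oscillation satisfies
\begin{equation}\label{ann}
H*\nu^{(n-1)*}=0 .
\end{equation}

\begin{lem}\label{crit}
Let $m\in\N$. If $H*\nu^{(m-1)*}=0$ almost everywhere for every oscillation $H$, then $\mu^{m*}\in\cS(\gamma)$.
\end{lem}

{\it Proof } The limit in \eqref{Mm} equals $c:=(m/n)\widehat\mu(\gamma)^{m-n}$ almost everywhere. Its product with $e^{-\gamma x}$ is decreasing, so it equals $c$ everywhere, and in particular at $x=0$. The original sequence was arbitrary, so $\overline{\mu^{m*}}(x)\sim c\bar\rho(x)$. Now apply Lemma \ref{known} (i). \qed

\medskip

Let $F(z):=\widehat\mu(\gamma+iz)$, the Fourier transform of $\nu$. Let $Z$ be its zero set in $\R$ and let $Z_\ep:=Z+[-\ep,\ep]$.

\begin{lem}\label{bp}
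Let $k\in\N$. If
\begin{equation}\label{small}
\int_{Z_\ep}\frac{|F(z)|^{2k}}{|\gamma+iz|^2}\,dz=o(\ep)\qquad(\ep\downarrow0),
\end{equation}
then $N_\gamma(\mu)\le k+1$.
\end{lem}

{\it Proof } We may assume $n\ge2$. Let $H$ be an oscillation. Apply Lemma \ref{wiener} to the convolution of $\nu^{(n-1)*}$ with a Gaussian density. By \eqref{ann}, the Fourier transform of $H$ is supported in $Z$.

Take a Schwartz function $\psi$ with $\psi(0)=1$ whose Fourier transform is supported in $[-1,1]$, and put $H_\ep(x):=H(x)\psi(\ep x)$. Then $\|H_\ep\|_{L^2}\le C\ep^{-1/2}$, and the Fourier transform of $H_\ep$ is supported in $Z_\ep$. For a Schwartz function $\varphi$, Fourier inversion and the Cauchy--Schwarz inequality give
$$|(H_\ep*\nu^{k*}*\varphi)(x)|\le C_\varphi\,\ep^{-1/2}\Big(\int_{Z_\ep}\frac{|F(z)|^{2k}}{|\gamma+iz|^2}\,dz\Big)^{1/2}.$$
Letting $\ep\downarrow0$, we obtain $H*\nu^{k*}*\varphi=0$. Hence $H*\nu^{k*}=0$ almost everywhere, and Lemma \ref{crit} applies with $m=k+1$. \qed

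\medskip

{\it Proof of Theorem 1.2 } Assertion (i) follows from \eqref{ann} and Lemma \ref{crit}.

For (ii), let $k:=\lceil1/(2\alpha)\rceil$. Then $\int|x|^{1/(2k)}\nu(dx)<\infty$. By dominated convergence,
$$\sup_{Z_\ep}|F|\le\int\min(2,\ep|x|)\,\nu(dx)=o(\ep^{1/(2k)}),$$
which gives \eqref{small}.

For (iii), let $g(x):=e^{\gamma x}\bar\mu(x)$ on $\R$. Its Fourier transform is $G(z):=F(z)/(\gamma+iz)$. The function $g$ is bounded, and $g(x)\le g^*(|x|)$ for a decreasing integrable $g^*$. Let $g_0$ be the restriction of $g$ to $|x|\le1$, and let $g_j$ be its restriction to $2^{j-1}<|x|\le2^j$ for $j\ge1$. The numbers $\beta_j:=2^{j/2}\|g_j\|_{L^2}$ are summable, since $\beta_j\le2^jg^*(2^{j-1})$ for $j\ge1$. The Fourier transform $G_j$ of $g_j$ satisfies $\|G_j'\|_{L^2}\le2^j\|G_j\|_{L^2}$.

Put $I_l:=[(l-2)\ep,(l+2)\ep]$ for $l\in\Z$, and let $\osc_lG$ be the diameter of $G(I_l)$. We have
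$$(\osc_lG_j)^2\le4\ep\int_{I_l}|G_j'|^2,\qquad (\osc_lG_j)^2\le\ep^{-1}\int_{I_l}|G_j|^2+8\int_{I_l}|G_jG_j'| .$$
Summing over $l$ gives $\sum_l(\osc_lG_j)^2\le C\beta_j^2\min(1,2^j\ep)$. If $z\in Z_\ep$ and $|z-l\ep|\le\ep/2$, then $I_l$ contains $z$ and a zero of $G$. Hence, by Minkowski's inequality,
$$\int_{Z_\ep}|G|^2\le\ep\sum_l(\osc_lG)^2\le C\ep\Big(\sum_j\beta_j\min(1,2^j\ep)^{1/2}\Big)^2=o(\ep).$$
This is \eqref{small} with $k=1$. \qed

\medskip

{\it Proof of Corollary 1.1 } An integer $N$ satisfies $N\le1+\lceil1/(2\alpha)\rceil$ if and only if $2\alpha(N-2)<1$. So (i) follows from Theorems \ref{t1} and \ref{t2}; the value $1$ is attained by the square of an example with $N=2$. The map $\mu\mapsto e^{\gamma x}\mu(dx)/\widehat\mu(\gamma)$ commutes with convolution. It is a bijection from the distributions on $\R_+$ satisfying \eqref{mom} onto those with a finite moment of order $\alpha$. Thus (ii) follows from (i) and Lemma \ref{known} (ii). \qed

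\section{Proof of Theorem 1.3}

For $k=0$, take $f=0$ and let every $\tau_n$ be the unit mass at a fixed point of $E_2$. From now on, $k\ge1$.

The proof has two steps. We first construct, on a finite product space with a small alphabet, signed measures that live near the zero set of a function $F_n$ and act as a $k$-th derivative on functions of few coordinates. This use of signed measures resembles that of dual polynomials in the approximation of Boolean functions. We then realize the coordinates as random functions on $E$, each depending on a small fraction of the digits.

Let $d\ge k$ and $R\ge1$ be integers, and put
$$D:=10d,\qquad \cA:=\{0,1,\dots,R\},\qquad B:=\big((R+1)(2d+2)\big)^{2d}.$$
We write points of $\cA^{nD}$ as $x=(x_{i,t})$, with {\it levels} $1\le i\le n$ and $1\le t\le D$. Define $v_i(0):=0$, $v_i(a):=(-2)^{-(i-1)R-a}$ for $1\le a\le R$, and
$$F_n(x):=\sum_{i=1}^n\sum_{t=1}^Dv_i(x_{i,t}).$$
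For a finitely supported array $c=(c_{i,t})$ with entries in $\cA$, let
$$\chi_c(x):=\e\Big(\sum_{i,t}c_{i,t}x_{i,t}/(R+1)\Big).$$
Let $n(c)$ be the highest level at which $c$ has a nonzero entry. Let $h(c)$ be the highest level at which it has more than $d$ nonzero entries. Each is $0$ if there is no such level. The total variation norm of a measure is written $\|\cdot\|$.

\begin{lem}\label{design}
There are signed measures $Q_n$ on $\cA^{nD}$, $n\in\N$, with the following properties.

(i) $|F_n|\le2d\,2^{-nR}$ on the support of $Q_n$, and $\|Q_n\|\le B^n2^{knR}$.

(ii) The number $q(c):=\int\chi_c\,dQ_n$ is the same for all $n\ge n(c)$. It satisfies $|q(c)|\le C_dB^{h(c)}2^{kh(c)R}$, where $C_d$ depends only on $d$.

(iii) $\int F_n^k\,dQ_n=1$, and $|\int\chi_cF_n^k\,dQ_n|\le(2d)^kB^{n(c)}$ for $n\ge n(c)$.
\end{lem}

{\it Proof } Let $\mathcal N:=\{z\in\Z_+^R:z_1+\dots+z_R\le2d\}$. For $z\in\mathcal N$ and $u\in\mathbb C^R$, put $z_0:=2d-\sum_{a\ge1}z_a$, $u_0:=2d-\sum_{a\ge1}u_a$ and
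$$\Lambda_z(u):=\prod_{a=0}^R\binom{u_a}{z_a}.$$
These polynomials have degree $2d$, and $\Lambda_z(z')=1_{\{z=z'\}}$ for $z'\in\mathcal N$. Their number is the dimension of the space of polynomials of degree at most $2d$. So every $\varphi$ in that space satisfies
\begin{equation}\label{lag}
\sum_{z\in\mathcal N}\Lambda_z(u)\varphi(z)=\varphi(u).
\end{equation}
Let $\lambda_{i,z}(s)$ be the value of $\Lambda_z$ at $u_a=s(-2)^{(i-1)R+a}$, $1\le a\le R$. If $s\in\mathbb C$ and $|s|\le2^{-iR}$, each of the $2d$ linear factors $u_a-l$ in $\Lambda_z$ has modulus at most $2d+2$. Since $|\mathcal N|\le(R+1)^{2d}$,
\begin{equation}\label{lam}
\sum_{z\in\mathcal N}|\lambda_{i,z}(s)|\le B\qquad(|s|\le2^{-iR}).
\end{equation}

Let $m=(m_1,\dots,m_{nR})$ consist of $n$ consecutive blocks $m^{(1)},\dots,m^{(n)}\in\mathcal N$. Put $m_0:=0$ and $y_j:=m_j+2m_{j-1}$. The entries of each block $y^{(i)}$ of $y$ have sum at most $10d=D$. Let $\pi_m$ be the uniform distribution on those $x\in\cA^{nD}$ in which, for all $i$ and all $a\ge1$, the letter $a$ occurs exactly $y_{(i-1)R+a}$ times at level $i$. The levels are independent under $\pi_m$. On its support, a telescoping sum gives
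\begin{equation}\label{tel}
F_n=\sum_{j=1}^{nR}y_j(-2)^{-j}=m_{nR}(-2)^{-nR}.
\end{equation}
Define
$$P_n^s:=\sum_{m\in\mathcal N^n}\ \prod_{i=1}^n\lambda_{i,m^{(i)}}(s)\ \pi_m .$$
This is a polynomial in $s$. Let $Q_n$ be its coefficient of $s^k$. Assertion (i) follows from \eqref{tel}, \eqref{lam} and Cauchy's estimate on the circle $|s|=2^{-nR}$.

By \eqref{lag} with $\varphi=1$, the marginal of $P_{n+1}^s$ on the first $n$ levels is $P_n^s$. So $q(c)$ does not depend on $n\ge n(c)$. To estimate it, put $h:=h(c)$ and write
$$\int\chi_c\,d\pi_m=\prod_{i=1}^n\varphi_i(y^{(i)}).$$
Here $\varphi_i(y)$, for $y\in\Z_+^R$ with sum at most $D$, is the mean of the level $i$ factor of $\chi_c$ over the words in $\cA^D$ with letter counts $y_1,\dots,y_R$. Thus $|\varphi_i|\le1$ at these points, and $\varphi_i(0)=1$.

For such a random word, the probability that $l$ given positions carry given letters is $\prod_{a=0}^R(y_a)_{l_a}/(D)_l$. In this formula $y_0:=D-\sum_{a\ge1}y_a$, $l_a$ is the multiplicity of $a$ among the given letters, and $(y)_l$ is the falling factorial. Hence, for $i>h$, $\varphi_i$ is given by a polynomial of degree at most $d$. The block $m^{(i)}$ enters only $y^{(i)}$ and $y^{(i+1)}$. So $\prod_{i>h}\varphi_i(y^{(i)})$ has degree at most $2d$ in each block $m^{(i)}$ with $i>h$, while the factors with $i\le h$ do not involve these blocks.

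By \eqref{lag}, summation over these blocks amounts to the substitution $m_j=s(-2)^j$ for $j>hR$. This makes $y_j=0$ for all $j>hR+1$. Consequently, if $h<n$,
$$\int\chi_c\,dP_n^s=\sum_{m\in\mathcal N^h}\ \prod_{i=1}^h\lambda_{i,m^{(i)}}(s)\varphi_i(y^{(i)})\cdot\varphi_{h+1}\big(s(-2)^{hR+1}+2m_{hR},0,\dots,0\big).$$
If $h=n$, the last factor is absent. The polynomial $\varphi_{h+1}(\,\cdot\,,0,\dots,0)$ has degree at most $d$ and is bounded by $1$ at $0,1,\dots,d$. It is therefore bounded by some $C_d\ge1$ on the disc of radius $4d+2$ about $0$. By \eqref{lam}, $|\int\chi_c\,dP_n^s|\le C_dB^h$ for $|s|\le2^{-hR}$. Cauchy's estimate now gives (ii).

For (iii), suppose first that $n(c)<n$. Summing over the last block, with the help of \eqref{tel} and \eqref{lag}, we get
$$\int\chi_cF_n^k\,dP_n^s=s^k\int\chi_c\,dP_n^s .$$
Since $P_n^0$ is the unit mass at $x=0$, the coefficient of $s^k$ is $1$. This includes the case $c=0$. If $n(c)=n$, the bound follows from (i). \qed

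\medskip

Let $r\ge2$ and $L\ge3$ be integers, and fix $d\ge k$ with $(1-1/L)^d\le1/L$. Let $\kappa$ be a large multiple of $L^D$, and take
\begin{equation}\label{R}
R:=\Big[\frac{\kappa(1-2/L)\log_2r}{2k}\Big].
\end{equation}
Fix a bijection between the residues modulo $L^D$ and $\{1,\dots,L\}^D$. Let $S_{i,t}$ be the set of integers $\ell\in[1,i\kappa]$ whose residue has $t$-th coordinate $1$. Then $|S_{i,t}|=i\kappa/L$, and any $d$ of the sets $S_{i,1},\dots,S_{i,D}$ cover at least $(1-1/L)i\kappa$ integers.

Let $\sigma$ be the probability measure on $E=E_r$ under which the digits $\omega_\ell$ are independent and uniform on $\Omega$. Given maps $\xi_{i,t}:\Omega^{S_{i,t}}\to\cA$, we define functions on $E$ by
$$X_{i,t}(\theta):=\xi_{i,t}\big((\omega_\ell)_{\ell\in S_{i,t}}\big)\qquad\text{for }\theta=\sum_\ell\omega_\ell b^{-\ell}.$$
Put $X:=(X_{i,t})$, and let $\sigma_c$ be the complex measure $\chi_c(X)^{-1}\sigma$.

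\begin{lem}\label{rand}
For all large $\kappa$, the maps $\xi_{i,t}$ can be chosen so that
$$\Sigma:=\sum_{c\ne0}B^{n(c)}2^{kh(c)R}\sup_{x\in\Z}|\cF\sigma_c(x)|\le\frac1{2(2d)^k}.$$
\end{lem}

{\it Proof } Choose all values of all the maps $\xi_{i,t}$ independently and uniformly in $\cA$. Fix $c\ne0$ and put $n:=n(c)$ and $h:=h(c)$. Let $S$ be the union of the $S_{i,t}$ with $c_{i,t}\ne0$. Using level $h$ for the integers up to $h\kappa$, and one set of level $n$ for the others, we find that
$$|S|\ge(1-1/L)h\kappa+(n-h)\kappa/L .$$
By \eqref{R}, $2^{kR}\le r^{(1-2/L)\kappa/2}$. Hence
\begin{equation}\label{gain}
2^{khR}r^{-|S|/2}\le r^{-n\kappa/(2L)} .
\end{equation}

The function $\chi_c(X)$ depends only on the first $n\kappa$ digits. Integrating out the others gives $|\cF\sigma_c(x)|\le|Y(x)|$, where
$$Y(x):=r^{-n\kappa}\sum_{\omega\in\Omega^{n\kappa}}\chi_c(X)^{-1}\,\e\Big(-x\sum_{\ell\le n\kappa}\omega_\ell b^{-\ell}\Big).$$
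This sequence has period $b^{n\kappa}$. Summing first over the digits outside $S$, we obtain
$$Y(x)=\sum_{\omega\in\Omega^S}a_\omega(x)\prod_{c_{i,t}\ne0}\e\Big(-\frac{c_{i,t}\,\xi_{i,t}(\omega|_{S_{i,t}})}{R+1}\Big),$$
with nonrandom coefficients satisfying $|a_\omega(x)|\le r^{-|S|}$. The variables $\e(-c_{i,t}\xi_{i,t}(\omega')/(R+1))$, indexed by $(i,t,\omega')$ with $c_{i,t}\ne0$, are independent and centered. Distinct $\omega\in\Omega^S$ give distinct tuples of restrictions, and each product has at most $nD$ factors. So Lemma \ref{chaos} gives
$$\|Y(x)\|_{L^q}\le C_q^{nD}r^{-|S|/2}.$$
Take $q:=20L$. As $b\le r^5$, we have $b^{1/q}\le r^{1/(4L)}$. By periodicity,
$$\mathbb E\sup_x|Y(x)|\le r^{n\kappa/(4L)}C_q^{nD}r^{-|S|/2}.$$
There are at most $(R+1)^{nD}$ arrays $c$ with $n(c)=n$. By \eqref{gain},
$$\mathbb E\Sigma\le\sum_{n\ge1}\big((R+1)^DB\,C_q^D\,r^{-\kappa/(4L)}\big)^n .$$
Since $(R+1)^DB$ grows only polynomially in $\kappa$, the right side tends to $0$ as $\kappa\to\infty$. \qed

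\medskip

{\it Proof of Theorem 1.3 } Since $\alpha<1/(2k)$ and $b=16r$, we can fix $r$ with $b^\alpha<r^{1/(2k)}$. For $a\in\Omega$, Lemma \ref{interp} (i) gives a real $G_a\in\ell^1_\alpha$ such that, on $E$, $\wt G_a$ is the indicator function of $\{\omega_1=a\}$. Let $\Gamma:=\sum_a\|G_a\|_\alpha$. Fix $L\ge3$ with
$$b^\alpha\Gamma^{1/L}<r^{(1-2/L)/(2k)},$$
and then fix $d$ as above. Finally, take $\kappa$ so large that Lemma \ref{rand} applies and
\begin{equation}\label{par}
2^R>(b^\alpha\Gamma^{1/L})^\kappa,\qquad 2^R>(R+1)^DB .
\end{equation}

Define real sequences $f_n$ on $\Z_+$ by
$$\wt f_n(\theta):=\sum_{i=1}^n\sum_{t=1}^D\ \sum_{\omega\in\Omega^{S_{i,t}}}v_i(\xi_{i,t}(\omega))\prod_{\ell\in S_{i,t}}\wt G_{\omega_\ell}(b^{\ell-1}\theta).$$
Multiplication by $b$ modulo $1$ shifts the digits, so $\wt f_n=F_n(X)$ on $E$. For integers $j_\ell\ge0$, $\ell\le i\kappa$, we have $1+\sum_\ell j_\ell b^{\ell-1}\le b^{i\kappa}\prod_\ell(1+j_\ell)$. Therefore, with $f_0:=0$,
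$$\|f_i-f_{i-1}\|_\alpha\le D\,2^{-(i-1)R}\,b^{\alpha i\kappa}\,\Gamma^{i\kappa/L}.$$
By \eqref{par}, $f_n$ converges in $\ell^1_\alpha$ to a real sequence $f$.

Let $X^{(n)}$ denote the first $n$ levels of $X$, and define a signed measure on $E$ by
$$\tau_n(d\theta):=(R+1)^{nD}Q_n(\{X^{(n)}(\theta)\})\,\sigma(d\theta).$$
Fourier inversion on $(\Z/(R+1)\Z)^{nD}$ gives $\tau_n=\sum_{n(c)\le n}q(c)\sigma_c$. By Lemmas \ref{design} (ii) and \ref{rand}, $\cF\tau_n$ converges uniformly to a bounded sequence $T$. It follows that, for $l\in\N$ and $x\in\Z$,
\begin{equation}\label{fin}
(f^{l*}*T)(x)=\lim_{n\to\infty}(f_n^{l*}*\cF\tau_n)(x)=\lim_{n\to\infty}\int\e(-x\theta)F_n(X)^l\,\tau_n(d\theta).
\end{equation}
For $l=k+1$, Lemma \ref{design} (i) bounds the last integral in modulus by
$$(2d)^{k+1}\big((R+1)^DB\,2^{-R}\big)^n .$$
This tends to $0$ by \eqref{par}, so $f^{(k+1)*}*T=0$.

For $l=k$ and $x=0$, the integral in \eqref{fin} is real. By Fourier inversion it equals
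$$\sum_{n(c)\le n}\Big(\int\chi_cF_n^k\,dQ_n\Big)\cF\sigma_c(0).$$
By Lemma \ref{design} (iii), the term $c=0$ is $1$, and the moduli of the other terms add up to at most $(2d)^k\Sigma\le1/2$. Hence $(f^{k*}*T)(0)\ge1/2$. \qed

\end{document}
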